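\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem*{Theo}{Theorem}
\newtheorem*{Lem}{Lemma}

\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{The irrationality of a divisor series by Cramer's rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short elementary proof that $\sum_{n\geq 1}\sigma_k(n)/n!$ is
irrational for every integer $k\geq 0$, where $\sigma_k(n)=\sum_{d|n}d^k$.
It needs no sieve, no exponential sums and no unproved hypothesis.
\end{abstract}
\maketitle

MSC-Index: 11A25, 11J72

For an integer $k\geq 0$ write $\sigma_k(n)=\sum_{d|n}d^k$ and
$S_k=\sum_{n\geq 1}\sigma_k(n)/n!$. The problem of showing that all these
numbers are irrational goes back to Erd{\H o}s and Kac \cite{EK, Erdos}.
The cases $k\leq 2$ are classical \cite{EK, ES}. Schlage-Puchta \cite{SP}
and, independently, Friedlander, Luca and Stoiciu \cite{FLS} settled $k=3$
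by sieve methods. They also obtained the general case, assuming Schinzel's
conjecture H and the prime tuples conjecture respectively. Pratt
\cite{Pratt} settled $k=4$ with sieves and exponential sums. The following
statement contains both parts of the theorem of \cite{SP}, with conjecture
H removed from the first.

\begin{Theo}
The number $S_k$ is irrational for every integer $k\geq 0$.
\end{Theo}

The passage to the tails of the series, their approximation by means of
polynomials, and the use of one auxiliary prime to reach a contradiction
all occur in \cite{SP}. Tao and Ter\"av\"ainen \cite{TT} combine dilated
tails to cancel unwanted terms in their work on $\sum\omega(n)2^{-n}$.
I also recall, without being able to give a verified reference, a
machine-generated Lean proof for all $k$ (Erd{\H o}s Problem 252). As I
remember it, that proof cancels terms by iterated differences over a
multidimensional grid of pairwise coprime dilations, and isolates a
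surviving term by comparing mean values on arithmetic progressions. I
therefore claim no priority for the statement, or for the plan of
cancelling and then isolating. The contribution of this note is the way
the cancellation is done. Next to a multiple of a suitable fixed integer,
all relevant terms are dilates of just $k$ functions. Dilations commute, so
Cramer's rule applied to $k$ consecutive tails eliminates all but one of
these functions. No grid and no averaging are needed.

\begin{proof}
Fix $k$; implied constants may depend on it. Put
\[
f(n)=\frac{\sigma_k(n)}{n^k}=\sum_{d|n}d^{-k},\qquad
R_j(n)=\frac{(n+j)^k}{(n+1)\cdots(n+j)}.
\]
Suppose that $S_k$ is rational. Then the tail
\[
T(n)=n!\sum_{m>n}\frac{\sigma_k(m)}{m!}=\sum_{j\geq 1}f(n+j)R_j(n)
\]
is an integer for all large $n$. As $m$ has at most $2\sqrt m$ divisors, the
$j$-th term on the right is at most $2\sqrt{n+j}\,R_j(n)$. This bound is
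$O(n^{-1/2})$ for $j=k+1$, and it is multiplied by at most $2^{k+1}/n$ when
$j$ increases by one. So for large $n$
\begin{equation}\label{eq:tail}
0<T(n)-\sum_{j=1}^k f(n+j)R_j(n)\ll n^{-1/2}.
\end{equation}
If $k=0$ this gives $0<T(n)<1$. If $k=1$ and $n+1$ is a large prime, it
gives $1<T(n)<2$. Both are impossible, so from now on $k\geq 2$, and $f$ is
bounded.

For $1\leq j\leq k$, polynomial division gives $R_j(n)=P_j(n)+O(1/n)$, where
$P_j\in\Z[X]$ is monic of degree $k-j$. Thus (\ref{eq:tail}) yields
\begin{equation}\label{eq:poly}
T(n)=\sum_{j=1}^k f(n+j)P_j(n)+o(1).
\end{equation}

Let $L=((2k)!)^2$. We use (\ref{eq:poly}) at $n=Lx+i$, where $1\leq i\leq k$
and $x$ is a positive integer. For $1\leq j\leq k$ the integer $z=Lx/(i+j)$
is a multiple of $i+j$, so the two factors in
\[
n+j=(i+j)(1+z)
\]
are coprime. Since $f$ is multiplicative, $L^k$ times the $j$-th term of
(\ref{eq:poly}) equals
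\begin{equation}\label{eq:term}
L^kf(i+j)\,P_j\big((i+j)z+i\big)\,f(1+z)
=\sum_{\ell=j}^k a_{ij\ell}\,g_\ell(z),
\end{equation}
where $g_\ell(z)=z^{k-\ell}f(1+z)$. The coefficients $a_{ij\ell}$ do not
depend on $x$. They are integers because $L^kf(i+j)$ is one, and
$a_{ijj}\neq 0$ because $P_j$ has degree exactly $k-j$.

Call a real function $g$ on the positive integers \emph{nearly integral} if
the distance from $g(x)$ to $\Z$ tends to $0$ as $x\to\infty$. For a
positive integer $t$ define the dilation $D_t$ by $(D_tg)(x)=g(tx)$. Since
$D_sD_t=D_{st}$, the finite integer combinations of dilations form a
commutative ring. Its elements send nearly integral functions to nearly
integral functions. Consider the $k\times k$ matrix $A$ over this ring with
entries
\[
A_{i\ell}=\sum_{j=1}^{\ell}a_{ij\ell}\,D_{L/(i+j)}.
\]
Summing (\ref{eq:term}) over $j$ gives
\[
\sum_{\ell=1}^k (A_{i\ell}\,g_\ell)(x)=L^kT(Lx+i)+o(1)
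\qquad(1\leq i\leq k),
\]
so each of the $k$ left hand sides is nearly integral. Apply to the $i$-th
of them the cofactor of $A_{ik}$, and add. As in Cramer's rule, the
functions $g_1,\ldots,g_{k-1}$ drop out and $(\det A)g_k$ remains. Writing
$\det A=\sum_t c_tD_t$, a finite sum with $c_t\in\Z$, we conclude that
\begin{equation}\label{eq:det}
x\mapsto\sum_t c_tf(1+tx)\quad\mbox{is nearly integral.}
\end{equation}

Not all $c_t$ vanish. Indeed, when multiplied out, $\det A$ is the sum of
the terms
\[
\operatorname{sgn}(\pi)\Big(\prod_{i=1}^k a_{i,j_i,\pi(i)}\Big)D_t,
\qquad t=\frac{L^k}{\prod_{i=1}^k(i+j_i)},
\]
over all permutations $\pi$ of $\{1,\ldots,k\}$ and all choices of
$1\leq j_i\leq\pi(i)$. The $k$ numbers $i+\pi(i)$ have arithmetic mean
$k+1$, so the inequality of the arithmetic and geometric means gives
\[
\prod_{i=1}^k(i+j_i)\leq\prod_{i=1}^k(i+\pi(i))\leq(k+1)^k.
\]
Equality holds throughout if and only if $j_i=\pi(i)=k+1-i$ for all $i$.
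Hence exactly one term has $t=(L/(k+1))^k$. Up to sign its coefficient is a
product of numbers $a_{ijj}$, and so it is not zero.

It remains to prove the following.

\begin{Lem}
Let $k\geq 2$, and let $c_1,\ldots,c_M$ be integers, not all zero. Then
$F(x)=\sum_{t=1}^M c_tf(1+tx)$ is not nearly integral.
\end{Lem}
\begin{proof}
Fix $u$ with $c_u\neq 0$ and a prime $q>\max(M,|c_u|)$. For each integer
$y>q$, the Chinese remainder theorem provides an integer $x>y$ which is
divisible by every prime $p\leq y$ other than $q$, and satisfies
\[
1+ux\equiv q\pmod{q^2}.
\]
Then $q\nmid x$, so $1+tx\equiv(t-u)x\not\equiv 0\pmod q$ for
$1\leq t\leq M$, $t\neq u$. Consequently the divisors $d\leq y$ of $1+ux$
are $1$ and $q$, while for $t\neq u$ the only divisor $d\leq y$ of $1+tx$ is
$1$. Since $\sum_{d>y}d^{-k}\leq 1/y$, along these $x$ we have
\[
F(x)\longrightarrow\sum_{t=1}^M c_t+\frac{c_u}{q^k}\qquad(y\to\infty).
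\]
The limit is not an integer, because $0<|c_u|<q$.
\end{proof}

The lemma contradicts (\ref{eq:det}). Therefore $S_k$ is irrational.
\end{proof}

\end{document}
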